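\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\fa}{\varphi}
\newcommand{\ga}{\gamma}
\renewcommand{\k}{\kappa}
\newcommand{\la}{\lambda}
\renewcommand{\th}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Sharp interface limit for stochastic mass conserving\\
Allen-Cahn equation via a comparison argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

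\begin{document}
\maketitle

\begin{abstract}
\noindent
Funaki and Yokoyama proved that the mass conserving Allen-Cahn equation
with a mild noise converges to a stochastically perturbed volume
preserving mean curvature flow. We give a short proof of their theorem,
which needs no high order expansion, no Schauder estimate and no spectral
estimate. We regard the Lagrange multiplier of the true solution as a
given force, so that the comparison principle applies, and enclose the
solution between two fronts parallel to the sharp interface. The
conservation law controls the position of these fronts, and the energy
identity controls the multiplier. The first two derivatives of the
smoothed Brownian motion may grow like $o(\e^{-1/4})$, in place of an
iterated logarithm. The same estimate allows a direct comparison with the
limit flow, without assuming that the smoothly forced flows converge.
\footnote{\textit{MSC: primary 60H15, secondary 35K93, 35B25, 35B51.}}
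\end{abstract}

\section{Introduction and main results}

We recall the equation, its limit and the earlier work, and then state the
results. Theorem \ref{thm:1} contains the main theorem of Funaki and
Yokoyama \cite{FY}. No result of \cite{FY} is used in its proof.

\subsection{The equation and its background}

Let $D\subset\R^n$ be a bounded smooth domain, $\nu$ the normal vector on
$\partial D$ and $\a>0$. For $0<\e\le1$, let $u^\e$ solve
\begin{equation}\label{eq:1}
\left\{
\begin{aligned}
&\partial_t u^\e=\De u^\e+\e^{-2}\Big(f(u^\e)-\frac1{|D|}\int_D f(u^\e)\,dx\Big)
 +\a\dot w^\e(t) &&\text{in } D\times\R_+,\\
&\partial_\nu u^\e=0 &&\text{on }\partial D\times\R_+,\\
&u^\e(0,\cdot)=g^\e &&\text{in } D.
\end{aligned}
\right.
\end{equation}
The processes $w^\e$ have smooth paths, start at $0$, and converge a.s.,
locally uniformly in time, to a Brownian motion $w$. As in \cite{FY}, the
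function $f\in C^\infty(\R)$ satisfies
\begin{align*}
\text{(i)}&\quad f(\pm1)=0,\quad f'(\pm1)<0,\quad \textstyle\int_{-1}^1f(u)\,du=0,\\
\text{(ii)}&\quad f\text{ has exactly one further zero, which lies in }(-1,1),\\
\text{(iii)}&\quad f'\le\bar c_1\text{ on $\R$ for some }\bar c_1>0.
\end{align*}
The potential $W(u)=\int_u^1f$ is then positive except at its
nondegenerate minima $\pm1$. The standing wave $m$ is the increasing
solution of
\begin{equation}\label{eq:m}
m''+f(m)=0,\qquad m(\pm\infty)=\pm1,\qquad m(0)=0 .
\end{equation}

For $\a=0$, the equation goes back to Rubinstein and Sternberg \cite{RS}.
Its sharp interface limit was obtained by Bronsard and Stoth \cite{BS} for
radial solutions, and by Chen, Hilhorst and Logak \cite{CHL} for general
smooth interfaces. For the stochastic equation without the averaged term,
see Funaki \cite{F99} and Weber \cite{We}.

\subsection{Limit dynamics, conservation law and related results}

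For a hypersurface $\ga$ bounding an open set, let $d$ be its signed
distance, negative inside, and put $\chi_\ga=\sgn d$. Let $|\ga|$ be its
area, $\k$ the sum of its principal curvatures and $\bar\k$ the average of
$\k$ over $\ga$. The limit dynamics is
\begin{equation}\label{eq:2}
V=\k-\bar\k+\frac{\a|D|}{2|\ga_t|}\circ\dot w(t),
\end{equation}
where $V$ is the inward normal velocity. Its last term corresponds to the
conservation law
\begin{equation}\label{eq:mass}
\frac d{dt}\int_Du^\e\,dx=\a|D|\dot w^\e(t),
\end{equation}
obtained by integrating \eqref{eq:1}.

We understand \eqref{eq:2} as in \cite{FY}, Definition 4.1 and Assumption
1.2. A solution up to a finite stopping time $\si$ consists of smooth
hypersurfaces $\ga_t$, $t\in[0,\si]$, lying in an open neighborhood $\cO$
of $\ga_0$. Their signed distance $d(t,\cdot)$ is adapted, is continuous
in $t$ with values in $C^2(\cO)$, and satisfies
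\begin{equation}\label{eq:d}
\begin{aligned}
d(t,x)&=d(0,x)+\int_0^t\k(s,x)\,ds+M(t),\qquad x\in\cO,\\
M(t)&=-\int_0^t\bar\k(s)\,ds+\int_0^t\frac{\a|D|}{2|\ga_s|}\circ dw(s).
\end{aligned}
\end{equation}
Here $\circ$ denotes the Stratonovich integral, and $\k$ is extended
constantly along the normals, that is,
\begin{equation}\label{eq:kappa}
\k=\operatorname{tr}\big[\na^2d\,(I-d\,\na^2d)^{-1}\big].
\end{equation}
Replacing $w$ by $w^\e$, we get a classical flow starting at $\ga_0$,
which we denote by $\ga^\e_t$, with $d^\e$ and $M^\e$ accordingly.

Solutions of \eqref{eq:1} do not obey a comparison principle. For this
reason, \cite{CHL} and \cite{FY} construct an approximate solution by a
matched expansion, of order $K>\max(n+2,6)$ in \cite{FY}, and estimate the
error by the spectral bound of Chen \cite{C94}. Expansions are also the
basis of \cite{AA} and of the recent work \cite{AM} on related models.
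Laux and Simon \cite{LS} avoid expansions for $\a=0$, but assume that the
energies converge. Kroemer and Laux \cite{KL} give a relative entropy
proof for a different deterministic equation, in which the multiplier has
the weight $\sqrt{2W(u)}$. Their computation uses the conservation of
$\int\!\int_0^u\sqrt{2W(s)}\,ds\,dx$, which fails for \eqref{eq:1}.

\subsection{Formulation of main results}

\begin{assump}\label{ass:1}
For every $T>0$, the quantity
$H_\e=1+\sup_{[0,T]}(|\dot w^\e|+|\ddot w^\e|)$ satisfies
$\e^{1/4}H_\e\to0$ a.s.\ as $\e\downarrow0$.
\end{assump}

\begin{assump}\label{ass:2}
The flows $\ga^\e_t$ exist in $\cO$ up to stopping times $\si^\e>0$. Almost
surely, $\si^\e\to\si$ and $d^\e(\cdot\wedge\si^\e)\to d(\cdot\wedge\si)$ in
$C([0,T],C^2(\cO))$ for every $T>0$.
\end{assump}

\begin{thm}\label{thm:1}
Let $\ga_0=\partial D_0$ be a smooth closed hypersurface, not necessarily
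connected, with $\overline{D_0}\subset D$. Let $\ga_t\subset D$,
$t\in[0,\si]$, solve \eqref{eq:2}, and let $u^\e$ solve \eqref{eq:1} with
\begin{equation}\label{eq:g}
g^\e(x)=m\big(d(0,x)/\e\big).
\end{equation}
These functions are continuous and converge to $\chi_{\ga_0}$. Under
Assumptions \ref{ass:1} and \ref{ass:2}, for any random time
$\tau\in(0,\infty]$,
$$
\lim_{\e\downarrow0}\,\sup_{t\ge0}
\big\|u^\e(t\wedge\si^\e\wedge\tau)-\chi_{\ga_{t\wedge\si\wedge\tau}}\big\|_{L^2(D)}=0
\quad\text{a.s.}
$$
\end{thm}

This implies Theorem 1.1 of \cite{FY}, which asserts the same convergence
for some family $g^\e\to\chi_{\ga_0}$ and a particular $\tau$. Indeed,
Assumption 1.1 of \cite{FY} bounds at least two derivatives of $w^\e$ by a
quantity which is $o(\log\log|\log\e|)$, and Assumption 1.2 there asks for
convergence in every $C^k(\cO)$. The third assumption of \cite{FY},
Assumption 3.1, which bounds time derivatives of $\ga^\e_t$ and defines
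$\tau$, is not needed here.

Assumption \ref{ass:2} is verified in \cite{FY}, in law, for convex plane
curves. It can be dropped altogether if $u^\e$ is stopped at $\si$ instead
of $\si^\e$.

\begin{thm}\label{thm:2}
Let $\ga_t$ and $u^\e$ be as in Theorem \ref{thm:1}. Under Assumption
\ref{ass:1} alone,
$\sup_{t\le\si}\|u^\e(t)-\chi_{\ga_t}\|_{L^2(D)}\to0$ a.s.
\end{thm}

The existence of the limit flow is a hypothesis in both theorems, as it is
in Theorem 1.1 of \cite{FY}.

Several ingredients of the proof are known. Barriers made by shifting a
front horizontally and vertically are due to Fife and McLeod \cite{FM}; for
moving interfaces, see Chen \cite{C92}. The two-term profile is used as in
Alfaro, Hilhorst and Matano \cite{AHM}. For sharp interfaces, Kim and Kwon
\cite{KK} freeze the multiplier and compare sets after a normal shift
determined by its time integral. Removing the rough part from the distance
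function is a device of Dirr, Luckhaus and Novaga \cite{DLN}, also used in
\cite{We}. The $L^2$-bound for the multiplier goes back to \cite{BS}; we
obtain it with a test vector field, as in \cite{LS}. What we add, and have
not found in the literature, is to drive the barriers by the multiplier of
$u^\e$ itself and to close the estimate by the conservation law.

Section 2 explains the idea and introduces the deterministic setting and
the profile. Section 3 contains the three estimates on which the proof
rests. They are combined in Section 4 to prove Theorem \ref{thm:1}.
Section 5 is needed only for Theorem \ref{thm:2}.

\section{Reduction to a local equation}

\subsection{Heuristic argument}

Once $u^\e$ is known, the last two terms of \eqref{eq:1} form a given
function $-\la(t)/\e$ of time. Thus $u^\e$ solves a local equation, whose
fronts move by $V=\k-\bar\si\la(t)$, where
$$
\bar\si=2\Big(\int_\R m'(\rho)^2d\rho\Big)^{-1}.
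$$
The interface $\ga_t$ moves by $V=\k+\dot M$. The two forces differ by a
function of $t$ only. So we look for the front on the parallel
hypersurface $\{d+h=0\}$, where $h=-M-\bar\si\int_0^t\la$, and allow a
margin $q(t)$ on each side. A normal shift changes the curvature at most
proportionally, so that a margin with $\dot q\approx C(|h|+q)$ suffices.
On the other hand, $u^\e$ and $\chi_{\ga_t}$ have almost the same mass,
which forces $|h|\le Cq$ up to small errors. By Gronwall's lemma, $h$ and
$q$ stay small. It is never necessary to prove that $\la(t)$ converges.

\subsection{Signed distance from $\ga_t$ and the deterministic setting}
\label{sec:2.2}

Let $0<\de\le1$. We call $\ga$ \emph{$\de$-regular} if the tube
$\{|d|<3\de\}$ is contained in $D$, and if $d$ is $C^2$ there with
$|\na^2d|\le1/(6\de)$ in operator norm. Then $|\na d|=1$ in the tube, and
the normal coordinates $x=y+r\na d(y)$, $y\in\ga$, $|r|<3\de$, have the
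Jacobian
\begin{equation}\label{eq:J}
J(y,r)=\prod_{i=1}^{n-1}\big(1+r\k_i(y)\big)\in[2^{1-n},2^{n-1}],
\end{equation}
where $\k_i$ are the principal curvatures.

Until the end of Section 4.1, nothing is random. We are given
$v\in C^\infty([0,T])$ and $\de$-regular hypersurfaces $\ga_t$,
$t\in[0,T]$. We assume that $d$ is continuous in $(t,x)$, that $\na d$ and
$\na^2d$ are continuous on $\{|d|<3\de\}$, and that
\begin{equation}\label{eq:flow}
\partial_t(d-M)=\k\quad\text{on }\{|d|<3\de\}
\end{equation}
for some continuous function $M=M(t)$ with $M(0)=0$. Let $H\ge1$ be a bound
for $|v|$, $|\dot v|$ and $|M|$ on $[0,T]$, and set
\begin{equation}\label{eq:R}
\mu=\sup_{t\le T}\Big|\int_D(\chi_{\ga_t}-\chi_{\ga_0})\,dx-|D|\int_0^tv\,ds\Big|,
\qquad R=\sqrt\e\,H^2+\mu .
\end{equation}
We always suppose $R\le1$. \emph{All constants depend only on $f$, $D$,
$\de$ and an upper bound for $T$.} The values of $C,c>0$ may change from
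line to line.

The tube lies in $D$ and contains a ball of radius $3\de$. Hence
\eqref{eq:J} bounds the areas of the parallel hypersurfaces:
\begin{equation}\label{eq:area}
c\le|\{d(t,\cdot)=r\}|\le C,\qquad |r|<3\de .
\end{equation}
By \eqref{eq:kappa}, there is also a constant $C_0$ such that
\begin{equation}\label{eq:curv}
|\k-\De d|\le C_0|d|\quad\text{on }\{|d|<3\de\}.
\end{equation}

Let $u$ solve \eqref{eq:1}, \eqref{eq:g} with $v$ in place of $\a\dot w^\e$.
It exists on $[0,T]$: its mean is prescribed by \eqref{eq:mass}, and its
oscillation grows at most like $e^{\bar c_1t/\e^2}$ by (iii) and the
maximum principle. Since $g^\e$ is Lipschitz, $u$ is continuous on
$[0,T]\times\overline D$ and smooth for $t>0$, with $u\in C([0,T],H^1(D))$
and $\partial_tu\in L^2((0,T)\times D)$. Define
$$
a(t)=\frac1{|D|}\int_Df(u(t,x))\,dx-\e^2v(t),\qquad \la(t)=\frac{a(t)}\e .
$$
Then $\cN u=0$ for the \emph{local} operator
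\begin{equation}\label{eq:N}
\cN\phi=\partial_t\phi-\De\phi-\e^{-2}\big(f(\phi)-a(t)\big),
\end{equation}
in which $a(t)$ is always computed from $u$, not from $\phi$.

\subsection{The profile}

We have $m'=\sqrt{2W(m)}$. Hence both $m'$ and $1-|m|$ are comparable to
$e^{-k_\pm|\rho|}$ on $\{\pm\rho\ge0\}$, where $k_\pm^2=-f'(\pm1)$, and
$|m''|=|f(m)|\le Cm'$. With \eqref{eq:area}, this gives
\begin{equation}\label{eq:layer}
\int_D\Big\{\Big|m\Big(\frac{d+s}\e\Big)-\sgn(d+s)\Big|
+m'\Big(\frac{d+s}\e\Big)\Big\}dx\le C\e,\qquad |s|\le\de .
\end{equation}
Fix $\b,\rho_0>0$ such that $f'(m(\rho))\le-2\b$ for $|\rho|\ge\rho_0$.
The next lemma is classical; we include its proof for completeness.

\begin{lem}\label{lem:theta}
The equation $\th''+f'(m)\th=1-\bar\si m'$ on $\R$ has a bounded solution
with $|\th'|+|\th''|\le Ce^{-c|\rho|}$.
\end{lem}

\begin{proof}
A solution is given by
$$
\th(\rho)=m'(\rho)\int_0^\rho\frac{G}{(m')^2},\qquad
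G(\rho)=\int_{-\infty}^\rho(1-\bar\si m')m' .
$$
The choice of $\bar\si$ gives $G(+\infty)=0$, so that $|G|\le Cm'$.
Therefore $\th$ and $\th'=(m''\th+G)/m'$ are bounded. The function $y=\th'$
satisfies $y''+f'(m)y=O(m')$. On the half-lines $|\rho|\ge\rho_0$, the
maximum principle for bounded functions gives $|y|\le Ce^{-c|\rho|}$ for
small $c$. The equation gives the same bound for $y''$, and hence for $y'$.
\end{proof}

Fix an odd, nondecreasing $\zeta\in C^\infty(\R)$ which is the identity on
$[-\de,\de]$ and is constant on $[2\de,\infty)$. Set
$$
m_\e(r)=m\big(\zeta(r)/\e\big),\qquad
U(r,a)=m_\e(r)+a\,\th\big(\zeta(r)/\e\big).
$$

\begin{lem}\label{lem:U}
There are constants $A,C>0$ such that, for $r\in\R$, $|a|\le1$ and
$\e\le\de/\rho_0$,
\begin{align}
&|U-m(r/\e)|\le C(\e+|a|),\label{eq:U0}\\
&m_\e'\ge0,\qquad |U_r-m_\e'|\le C|a|/\e,\qquad |rU_r|\le C,\label{eq:U1}\\
&\big|U_{rr}+\bar\si\e^{-1}aU_r+\e^{-2}(f(U)-a)\big|\le C(1+a^2/\e^2),\label{eq:U2}\\
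&A\e m_\e'-f'(m_\e)\ge2\b.\label{eq:U3}
\end{align}
\end{lem}

\begin{proof}
The first two lines follow from the boundedness of $\th$ and the
exponential decay of $1-|m|$, $m'$ and $\th'$. By \eqref{eq:m}, Lemma
\ref{lem:theta} and Taylor's formula,
$$
(m+a\th)''+\bar\si a(m+a\th)'+f(m+a\th)-a=O(a^2)
$$
uniformly on $\R$. Evaluated at $\rho=\zeta(r)/\e$, this is \eqref{eq:U2}
for $|r|\le\de$. For $|r|>\de$, the cutoff changes only the terms with
derivatives, and in \eqref{eq:U2} these are $O(\e^{-2}e^{-c\de/\e})=O(1)$.
Finally, \eqref{eq:U3} is clear if $|\rho|\ge\rho_0$. Otherwise $|r|<\de$
and $\e m_\e'(r)=m'(\rho)\ge c$, so that it holds for large $A$.
\end{proof}

\section{Sub- and supersolutions and their estimates}

\subsection{Sub- and supersolutions}

With a constant $L>0$ to be chosen, define $h,p,q$ on $[0,T]$ by
\begin{align}
&h(t)=-M(t)-\bar\si\int_0^t\la(s)\,ds,\label{eq:h}\\
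&\dot p+\b\e^{-2}p=L\big(1+\la^2+|\dot a|\big),\qquad p(0)=\sqrt\e,\label{eq:p}\\
&\dot q=C_0(|h|+q)+A\e^{-1}p,\qquad q(0)=0.\label{eq:q}
\end{align}
These are linear equations with integrable data, and $p,q\ge0$. Our
barriers are
$$
u^\pm(t,x)=U\big(d(t,x)+h(t)\pm q(t),\,a(t)\big)\pm p(t).
$$
For a constant $\eta\in(0,\de/2]$, let
$$
T_\e=\inf\{t\in[0,T];\ |a|+|h|+p+q\ge\eta\}\wedge T .
$$
Throughout this section, $\eta$ is sufficiently small, and $R$, hence also
$\e$ and $\mu$, is sufficiently small in terms of $\eta$. The constants $C$
do not depend on $\eta$. By \eqref{eq:layer},
$|a(0)|\le C\e+\e^2H\le C\e$. Hence $T_\e>0$, and $|a|+|h|+p+q\le\eta$ on
$[0,T_\e]$.

\begin{lem}\label{lem:barrier}
For a suitable constant $L$, we have $u^-\le u\le u^+$ on
$[0,T_\e]\times\overline D$. In particular, $|u|\le2$ there.
\end{lem}

\begin{proof}
Put $r=d+h\pm q$. By \eqref{eq:flow} and \eqref{eq:h}, $r$ is $C^1$ in $t$
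on $\{|d|<3\de\}$, even if $M$ is not, and
$\partial_tr=\k-\bar\si\la\pm\dot q$. Where $|d|>5\de/2$, we have
$|r|>2\de$, so that $U$ is locally independent of $r$. Thus $u^\pm$ are
$C^{1,2}$ for $t>0$ and $\partial_\nu u^\pm=0$. Reading the terms with $U_r$
as zero outside the tube, we compute
\begin{align*}
\pm\cN u^\pm={}&\dot p+U_r\big(\dot q\pm(\k-\De d)\big)
 \mp\e^{-2}\big(f(U\pm p)-f(U)\big)\\
&\pm\dot a\,\th
 \mp\big[U_{rr}+\bar\si\la U_r+\e^{-2}(f(U)-a)\big].
\end{align*}
By \eqref{eq:U2}, the second line is at least $-C(1+\la^2+|\dot a|)$. By
\eqref{eq:curv}, we have $|\k-\De d|\le C_0(|r|+|h|+q)$. Hence \eqref{eq:q}
and \eqref{eq:U1} give
\begin{align*}
U_r\big(\dot q\pm(\k-\De d)\big)
&\ge A\e^{-1}p\,U_r-C_0(|h|+q)\big(|U_r|-U_r\big)-C_0|rU_r|\\
&\ge\e^{-2}p\,\big(A\e m_\e'-C\eta\big)-C(1+|\la|).
\end{align*}
By the mean value theorem,
$$
\mp\big(f(U\pm p)-f(U)\big)\ge p\,\big(-f'(m_\e)-C\eta\big).
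$$
Adding these bounds and using \eqref{eq:U3}, we obtain
$$
\pm\cN u^\pm\ge\dot p+(2\b-C_1\eta)\e^{-2}p-C_1\big(1+\la^2+|\dot a|\big),
$$
where $C_1$ depends neither on $L$ nor on $\eta$. Take $L=C_1$ and
$\eta\le\b/C_1$. Then $\pm\cN u^\pm\ge0$ by \eqref{eq:p}.

Consequently, $z=\pm(u^\pm-u)$ satisfies $\partial_tz-\De z\ge bz$ for some
bounded function $b$, and $\partial_\nu z=0$. By \eqref{eq:U0},
$z(0,\cdot)\ge\sqrt\e-C\e\ge0$. The maximum principle yields $z\ge0$.
Finally, $|u^\pm|\le1+C\eta\le2$.
\end{proof}

\subsection{Estimate for the shift $h$}

\begin{lem}\label{lem:mass}
On $[0,T_\e]$, we have
\begin{equation}\label{eq:hest}
|h|+\|u-\chi_{\ga_t}\|_{L^1(D)}\le C(\e+\mu+|a|+p+q).
\end{equation}
\end{lem}

\begin{proof}
Let $\chi^h=\sgn(d+h)$. By \eqref{eq:U0} and \eqref{eq:layer}, $u^\pm$ is
within $C(\e+|a|+p)$ of $\sgn(d+h\pm q)$ in $L^1(D)$. By \eqref{eq:area},
the latter function is within $Cq$ of $\chi^h$. Lemma \ref{lem:barrier}
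therefore gives
\begin{equation}\label{eq:uchi}
\|u-\chi^h\|_{L^1(D)}\le C(\e+|a|+p+q).
\end{equation}
At each time, $\chi^h-\chi_{\ga_t}$ has one sign on all of $D$, namely that
of $h$. Hence, by \eqref{eq:area},
\begin{equation}\label{eq:onesign}
c|h|\le\|\chi^h-\chi_{\ga_t}\|_{L^1(D)}
=\Big|\int_D(\chi^h-\chi_{\ga_t})\Big|
\le\|u-\chi^h\|_{L^1(D)}+\Big|\int_D(u-\chi_{\ga_t})\Big| .
\end{equation}
The conservation law reads $\int_Du=\int_Dg^\e+|D|\int_0^tv$. By
\eqref{eq:R} and \eqref{eq:layer}, the last term of \eqref{eq:onesign} is
thus at most $\mu+C\e$. Now \eqref{eq:uchi} and \eqref{eq:onesign} imply
\eqref{eq:hest}.
\end{proof}

\subsection{Estimates for the multiplier}

\begin{lem}\label{lem:energy}
We have
$$
\sup_{[0,T_\e]}a^2\le C\e H^2,\qquad
\int_0^{T_\e}\dot a^2\,dt\le C\e^{-1}H^2,\qquad
\int_0^{T_\e}\la^2\,dt\le CH^4 .
$$
\end{lem}

\begin{proof}
Write $\cN u=0$ in the form
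\begin{equation}\label{eq:la}
\la=\e\De u-\e^{-1}W'(u)-\e\,\partial_tu,
\end{equation}
and set
$$
e=\frac\e2|\na u|^2+\frac1\e W(u),\qquad E(t)=\int_De\,dx,\qquad
Q(t)=\e\int_D(\partial_tu)^2dx .
$$
Multiplying \eqref{eq:la} by $\partial_tu$ and using
$\int_D\partial_tu=|D|v$, we get $\dot E+Q=-|D|v\la$. We have
$E(0)=\e^{-1}\int_Dm'(d/\e)^2\le C$ by \eqref{eq:layer}. By \eqref{eq:h} and
$|h|\le\eta$, the primitive $I(t)=\int_0^t\la$ satisfies $|I|\le CH$ on
$[0,T_\e]$. An integration by parts in time gives
\begin{equation}\label{eq:E}
E(t)+\int_0^tQ\,ds=E(0)-|D|\Big(v(t)I(t)-\int_0^t\dot vI\,ds\Big)\le CH^2,
\qquad t\le T_\e .
\end{equation}
Since $|u|\le2$ and $f^2\le CW$ on $[-2,2]$, Schwarz's inequality shows
$$
|a|\le C\sqrt{\e E}+\e^2H,\qquad
|\dot a|=\Big|\frac1{|D|}\int_Df'(u)\partial_tu\,dx-\e^2\dot v\Big|
\le C\sqrt{Q/\e}+\e^2H .
$$
The first two claims follow from \eqref{eq:E}.

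For the third, let $\xi=\na(\zeta(d))$. This vector field has compact
support in $D$, satisfies $|\xi|+|\na\xi|\le C$, and is the outer unit
normal on $\ga_t$. Multiply \eqref{eq:la} by $\xi\cdot\na u$ and integrate
by parts:
$$
-\la\int_Du\dv\xi\,dx
=\int_D\big(e\dv\xi-\e\,\na u\cdot(\na\xi)\na u
 -\e\,\partial_tu\;\xi\cdot\na u\big)\,dx .
$$
The right hand side is at most $C(E+\sqrt{EQ})$ in absolute value. On the
left, $-\int_D\chi_{\ga_t}\dv\xi=2|\ga_t|$. By Lemma \ref{lem:mass} and
\eqref{eq:area},
$$
-\int_Du\dv\xi\,dx\ge2|\ga_t|-C(\e+\mu+\eta)\ge c,
$$
because $\eta$ and $R$ are small. Therefore $\la^2\le C(E^2+EQ)$, and
\eqref{eq:E} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

\subsection{Error estimate}

\begin{thm}\label{thm:err}
In the setting of Section \ref{sec:2.2}, there are constants $R_0,C>0$,
depending only on $f$, $D$, $\de$ and an upper bound for $T$, such that
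$R=\sqrt\e H^2+\mu\le R_0$ implies
$$
\sup_{t\le T}\|u(t)-\chi_{\ga_t}\|_{L^2(D)}^2\le CR .
$$
\end{thm}

\begin{proof}
Fix $\eta$ as in Section 3 and let $t\le T_\e$. Lemma \ref{lem:energy}
gives $|a|\le CR$. Solving \eqref{eq:p} and using Schwarz's inequality and
the same lemma, we get
\begin{align*}
p(t)&\le\sqrt\e+L\int_0^te^{-\b(t-s)/\e^2}\big(1+\e^{-2}a^2+|\dot a|\big)\,ds\\
&\le\sqrt\e+C\Big(\e^2+\sup_{[0,T_\e]}a^2+\e\|\dot a\|_{L^2(0,T_\e)}\Big)\le CR .
\end{align*}
Integrating \eqref{eq:p} instead, we get
$$
\frac\b\e\int_0^tp\,ds\le\e^{3/2}+L\e\int_0^t\big(1+\la^2+|\dot a|\big)\,ds
\le C\big(\e H^4+\sqrt\e H\big)\le CR .
$$
Lemma \ref{lem:mass} now reads $|h|+\|u-\chi_{\ga_t}\|_{L^1(D)}\le C(R+q)$.
Inserting this in \eqref{eq:q}, we find
$$
q(t)\le CR+C\int_0^tq\,ds ,
$$
so that $q\le CR$ by Gronwall's lemma. Thus $|a|+|h|+p+q\le CR$ on
$[0,T_\e]$. If $R_0$ is small, this bound is less than $\eta$, and $T_\e=T$
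by continuity. Since $|u-\chi_{\ga_t}|\le3$, we conclude that
$\|u-\chi_{\ga_t}\|_{L^2(D)}^2\le3\|u-\chi_{\ga_t}\|_{L^1(D)}\le CR$ on
$[0,T]$.
\end{proof}

\begin{rem}
For $v=0$ and a smooth volume preserving mean curvature flow, we have
$\mu=0$. Theorem \ref{thm:err} then gives the deterministic sharp interface
limit of \cite{CHL}, in $L^2(D)$, for the initial data \eqref{eq:g}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:1}}

Fix $\omega$ such that the convergences in Assumptions \ref{ass:1} and
\ref{ass:2} hold for all integers $T$, and take an integer $T>\si$. For
small $\e$, we have $\si^\e\le T$, and
$$
r_\e:=\sup_{t\ge0}\,\sup_{x\in\cO}
\big|d^\e(t\wedge\si^\e,x)-d(t\wedge\si,x)\big|\longrightarrow0 .
$$
The union of the $\ga_t$, $t\le\si$, is a compact subset of $\cO\cap D$,
and $\ga^\e_{t\wedge\si^\e}$ lies in $\{|d(t\wedge\si)|\le r_\e\}$.
Moreover, the Hessians of $d$ and $d^\e$ are bounded uniformly for small
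$\e$. Hence there is $\de=\de(\omega)>0$ such that all $\ga_t$, $t\le\si$,
and all $\ga^\e_t$, $t\le\si^\e$, are $\de$-regular for small $\e$.

We apply Theorem \ref{thm:err} to $\ga^\e_t$ on $[0,\si^\e]$, with
$v=\a\dot w^\e$ and $M=M^\e$. Condition \eqref{eq:flow} is \eqref{eq:d}. By
\eqref{eq:area} and the bound on the curvatures, we may take $H=CH_\e$,
where the constants now depend also on $\a$ and $\omega$, but not on $\e$.
Furthermore $\mu=0$, because
$$
\frac d{dt}\int_D\chi_{\ga^\e_t}\,dx=2\int_{\ga^\e_t}V=|D|v(t).
$$
Therefore, by Assumption \ref{ass:1},
\begin{equation}\label{eq:final1}
\sup_{t\ge0}\big\|u^\e(t\wedge\si^\e)-\chi_{\ga^\e_{t\wedge\si^\e}}\big\|_{L^2(D)}^2
\le C\sqrt\e\,H_\e^2\longrightarrow0 .
\end{equation}

It remains to compare $\ga^\e_{t\wedge\si^\e}$ with $\ga_{t\wedge\si}$. Let
$r_\e<\de$. The set $\{|d(t\wedge\si)|>r_\e\}$ meets neither hypersurface.
Each of its points can be joined within this set to a point of $\cO$, by
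moving toward a nearest point of $\ga_{t\wedge\si}$. There the two signed
distances have the same sign, so they have the same sign on the whole set.
By \eqref{eq:area},
\begin{equation}\label{eq:final2}
\sup_{t\ge0}\big\|\chi_{\ga^\e_{t\wedge\si^\e}}-\chi_{\ga_{t\wedge\si}}\big\|_{L^2(D)}^2
\le Cr_\e\longrightarrow0 .
\end{equation}
The theorem follows from \eqref{eq:final1} and \eqref{eq:final2}, with $t$
replaced by $t\wedge\tau$. \qed

\section{Direct comparison with the limit dynamics \eqref{eq:2}}

Theorem \ref{thm:err} requires only the continuity of $M$. It therefore
applies to the limit flow itself, once we know the enclosed volume.

\begin{lem}\label{lem:vol}
A solution $\ga_t\subset D$ of \eqref{eq:2} satisfies
$\int_D(\chi_{\ga_t}-\chi_{\ga_0})\,dx=\a|D|w(t)$ for all $t\le\si$, a.s.
\end{lem}

\begin{proof}
Stop the flow when the distance from $\ga_t$ to the complement of
$\cO\cap D$ falls to $3\de$, or when $\sup_\cO|\na^2d|$ reaches $1/(6\de)$.
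Almost surely, neither happens on $[0,\si]$ if $\de$ is small enough. So we
may assume that all $\ga_t$ are $\de$-regular, with tubes in $\cO$, for a
non-random $\de$.

Choose $\fa\in C^\infty(\R)$ with $\fa=\sgn$ outside $(-\de,\de)$ and
$\int_\R(\fa-\sgn)P\,dr=0$ for all polynomials $P$ of degree less than $n$.
Integration by parts gives $\int_\R\fa'P\,dr=2P(0)$ for such $P$. The
Jacobian \eqref{eq:J} is such a polynomial in $r$, and $\k$ is constant
along the normals. Hence
$$
\int_D\fa(d)\,dx=\int_D\chi_{\ga_t}dx,\qquad
\int_D\fa'(d)\,dx=2|\ga_t|,\qquad
\int_D\fa'(d)\k\,dx=2|\ga_t|\bar\k .
$$
For $x\notin\cO$, $\fa(d(t,x))$ does not depend on $t$. For $x\in\cO\cap D$,
we apply the Stratonovich chain rule to \eqref{eq:d} and integrate in $x$.
The stochastic Fubini theorem applies, since $\fa'$, $\fa''$ and
$|\ga_t|^{-1}$ are bounded. We obtain
$$
\int_D(\chi_{\ga_t}-\chi_{\ga_0})\,dx
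=\int_0^t2|\ga_s|\bar\k(s)\,ds+\int_0^t2|\ga_s|\circ dM(s)=\a|D|w(t),
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For a.e.\ $\omega$, the hypersurfaces $\ga_t$, $t\le\si$, are $\de$-regular
for some $\de(\omega)>0$, and $M$ is bounded on $[0,\si]$. Apply Theorem
\ref{thm:err} to $\ga_t$ with $v=\a\dot w^\e$ and $H=C(\omega)H_\e$, where
$H_\e$ corresponds to an integer $T>\si$. By Lemma \ref{lem:vol},
$\mu=\a|D|\sup_{[0,\si]}|w^\e-w|$. Hence, for small $\e$,
$$
\sup_{t\le\si}\|u^\e(t)-\chi_{\ga_t}\|_{L^2(D)}^2
\le C(\omega)\Big(\sqrt\e\,H_\e^2+\sup_{[0,\si]}|w^\e-w|\Big),
$$
and the right hand side tends to $0$.
\end{proof}

\end{document}
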